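\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\K}{\mathsf{k}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Apart}{\mathsf{A}}
\newcommand{\Bpart}{\mathsf{B}}
\newcommand{\Cpart}{\mathsf{C}}
\newcommand{\Hpart}{\mathsf{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Large powers of bivariate monomial ideals]{A short proof of the
structure theorem for large powers of bivariate monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

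\begin{document}

\begin{abstract}
Rath and Rissner proved that, for a monomial ideal $I\subseteq\K[x,y]$ and
large $s$, the staircase of $I^{s+\ell}$ arises from that of $I^s$ by
inserting $\ell$ copies of certain segments. We give a short, self-contained
proof. A pigeonhole argument shows that the parts of the staircase along the
different edges of the Newton polyhedron grow independently, and a comparison
of degrees settles a single edge. We recover the theorem for all of its
original parameters. The same proof replaces the bound $\mu(I)(d^2-1)+1$ for
$s$ by $2d-1$, where $d$ is the smaller of the width and the height of the
staircase of $I$.
\end{abstract}

\maketitle

\section{Introduction}

The number $\mu(I^n)$ of minimal generators of the powers of a monomial ideal
$I\subseteq\K[x,y]$ can behave erratically at first. Eliahou, Herzog, and
Saem~\cite{EHS} found ideals with arbitrarily many generators whose squares
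need only nine, and Abdolmaleki and Kumashiro~\cite{AK} found ideals for which
$\mu(I^n)$ decreases for as long as one wishes. For large $n$, on the other
hand, $\mu(I^n)$ is a linear polynomial in~$n$.

Rath and Rissner~\cite{RR} explained this regularity on the level of the
generators. They introduced the \emph{link} $\odot$, which places one
staircase after another. Their main theorem \cite[Theorem~5.4]{RR} gives an
explicit threshold such that, for every $s$ beyond it and every $\ell\ge0$,
\begin{equation}\label{eq:main}
  I^{s+\ell}=\Cpart_0\odot\Hpart_1^{\odot\ell}\odot\Cpart_1\odot\cdots\odot
  \Hpart_k^{\odot\ell}\odot\Cpart_k ,
\end{equation}
where the $\Cpart_i$ and $\Hpart_i$ are specified segments of the staircase of
$I^s$. Here $I$ has been divided by the greatest common divisor of its
monomials. It then has minimal generators $x^a$ and $y^b$, and with
$d=\min\{a,b\}$ the threshold is at most $\mu(I)(d^2-1)+1$.

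The proof in~\cite{RR} first uses repeated rewriting to express a large power
as a sum $\sum_i(g_i,g_{i+1})^nI^D$, where the $g_i$ lie on the boundary of
the Newton polyhedron. It then determines the generators of each summand. The
summands overlap, so they have to be glued by an induction that keeps track of
all shifts.

The purpose of this note is to give a proof without rewriting procedure and
without gluing. We cut the staircase of $I^n$ at the monomials $g_i^n$. The
pieces do not overlap, and one application of the pigeonhole principle shows
that, from $n=d-1$ on, each piece is simply multiplied by an ideal $(x^u,y^v)$
when $n$ increases by one. As a by-product, \eqref{eq:main} holds for all
$s\ge 2d-1$, whatever the number of generators of $I$. No result
of~\cite{RR} is used in the proofs.

Several ideas are borrowed. The link, and the plan of reducing to products
$(x^u,y^v)^nK$, are due to Rath and Rissner, and Section~\ref{sec:regular} is a
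condensed form of their degree comparison
\cite[Lemma~4.2, Theorem~4.4, Corollary~4.13]{RR}. The reordering of a zero-sum
sequence in Lemma~\ref{lem:exchange} is the one-dimensional Steinitz argument,
familiar from Lambert's bound on minimal zero-sum sequences~\cite{Lambert}.
Eisenbrand and Weismantel \cite[Section~3]{EW} apply it to the difference
between an integer solution and a rounded fractional one, and in dimension one
they also start with the remainder term. Trung~\cite{Trung} uses their method,
pairing generators as we do, to bound the stability index of associated
primes. For ideals with three generators and a single edge, the bound $d-1$ on
the reduction number is due to Herzog, Moradi, Rahimbeigi, and Soleyman Jahan
\cite[Section~4]{HMRS}. What we add is a sorted pairing, which keeps the
unused factors on the same edge and so removes the overlaps.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:edges} separates
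the edges (Theorem~\ref{thm:edges}), and Section~\ref{sec:regular} treats one
edge (Theorem~\ref{thm:one-edge}). Section~\ref{sec:powers} combines the two
(Theorem~\ref{thm:main}), specializes to the parameters of~\cite{RR}
(Corollary~\ref{cor:RR}), and ends with two examples.

\section{Preliminaries}\label{sec:prelim}

All ideals are nonzero monomial ideals of $\K[x,y]$, where $\K$ is a field. We
list the set $\G(J)$ of minimal generators of $J$ by descending $y$-degree,
and hence by ascending $x$-degree. The word \emph{between} refers to this list
and includes both ends. As in~\cite{RR}, $J$ is \emph{anchored} if the list
begins with a power of $y$ and ends with a power of $x$. Their exponents are
denoted by $\dist_yJ$ and $\dist_xJ$. Every ideal is a monomial multiple of an
anchored one.

\begin{fact}\label{fact}
If $f\in\G(J)$ and $f'\in J$ is a monomial with $\deg_yf'\le\deg_yf$, then
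$\deg_xf'\ge\deg_xf$. Otherwise $f'$ would be a proper divisor of $f$.
\end{fact}

\begin{definition}
The \emph{link} of anchored ideals $J$ and $J'$ is
\[
  J\odot J'\coloneqq y^{\dist_yJ'}J+x^{\dist_xJ}J',
\]
and $J^{\odot\ell}$ is the link of $\ell$ copies of $J$, with
$J^{\odot0}=(1)$. For $g,h\in\G(J)$ with $\deg_yg\ge\deg_yh$, the
\emph{segment} of $J$ from $g$ to $h$ is $J[g,h]\coloneqq J:\gcd(g,h)$.
\end{definition}

\begin{remark}\label{rem:segments}
The minimal generators of $J$ between $g$ and $h$ are those dividing
$\lcm(g,h)$. Dividing them by $\gcd(g,h)$ gives $\G(J[g,h])$, since every
other generator of $J$ contributes to the colon ideal a multiple of
$g/\gcd(g,h)$ or of $h/\gcd(g,h)$.

An anchored ideal is determined by its list of \emph{steps}, the differences
between the exponent vectors of consecutive minimal generators. A segment
corresponds to a block of this list, and the link concatenates two lists.
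Hence $\odot$ is associative, $\mu(J\odot J')=\mu(J)+\mu(J')-1$, and
$J[f,h]=J[f,g]\odot J[g,h]$ for $g$ between $f$ and $h$.
\end{remark}

\begin{convention}\label{conv}
From now on, $I$ is anchored and not principal, $a=\dist_xI$, $b=\dist_yI$, and
$d=\min\{a,b\}$. We fix a set $P=\{g_1,\dots,g_{k+1}\}\subseteq\G(I)$, listed
by descending $y$-degree, that lies on the boundary of the Newton polyhedron of
$I$ and contains all its vertices. Thus $g_1=y^b$ and $g_{k+1}=x^a$. We write
$g_i=x^{a_i}y^{b_i}$ and, for $1\le i\le k$,
\[
  u_i=a_{i+1}-a_i,\quad v_i=b_i-b_{i+1},\quad
  q_i=\gcd(g_i,g_{i+1})=x^{a_i}y^{b_{i+1}},\quad Q_i=(x^{u_i},y^{v_i}),
\]
so that $(g_i,g_{i+1})=q_iQ_i$.
\end{convention}

\begin{remark}\label{rem:P}
In~\cite{RR} it is assumed that $P(I)\subseteq P\subseteq P^*(I)$. Here $P(I)$
is the set of \emph{persistent} generators, those $f\in\G(I)$ that are not
integral over an ideal generated by two other monomials of $I$, and $P^*(I)$
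is the set of $f$ with $f^n\in\G(I^n)$ for all $n$. Such a set $P$ satisfies
Convention~\ref{conv}. Indeed, a vertex is the only monomial of $I$ minimizing
some positive weight, so it is persistent. A generator $f$ off the boundary
lies strictly above an edge with ends $g,h$ such that
$\deg_yh\le\deg_yf\le\deg_yg$. For $v=\deg_y(g/h)$ and $p=\deg_y(f/h)$, the
monomial $g^ph^{v-p}$ properly divides $f^v$, so $f\notin P^*(I)$.
\end{remark}

This is all we need to know about $P$:

\begin{lemma}\label{lem:boundary}
For $1\le i\le k$ and $0\le p\le n$ we have $g_i^pg_{i+1}^{n-p}\in\G(I^n)$.
\end{lemma}

\begin{proof}
Give $x$ the weight $v_i$ and $y$ the weight $u_i$. Since $g_i$ and $g_{i+1}$
lie on a common edge, both have the least weight among the monomials of $I$.
So $g_i^pg_{i+1}^{n-p}$ has the least weight in $I^n$, and its proper divisors
have smaller weight.
\end{proof}

\section{Cutting at the persistent generators}\label{sec:edges}

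By Lemma~\ref{lem:boundary} we may cut the staircase of $I^n$ at the monomials
$g_i^n$:
\begin{equation}\label{eq:cut}
  I^n=K_1(n)\odot\cdots\odot K_k(n),\qquad\text{where }
  K_i(n)\coloneqq I^n[g_i^n,g_{i+1}^n]=I^n:q_i^n .
\end{equation}
To see how the pieces grow, we apply the following lemma to the $y$-degrees of
the factors of a generator of $I^n$.

\begin{lemma}\label{lem:exchange}
Let $0\le\beta<\gamma\le b\le n$ and $t_1,\dots,t_n\in[0,b]$ be integers with
$n\beta\le\sum_jt_j\le n\gamma$. Then there are integers
$t_1',\dots,t_n'\in[\beta,\gamma]$ with $\sum_jt_j'=\sum_jt_j$ and a nonempty
set $S$ of indices such that
\[
  t_j'\in\{\beta,\gamma\}\ \text{ for all }j\in S
  \qquad\text{and}\qquad \sum_{j\in S}t_j'=\sum_{j\in S}t_j .
\]
\end{lemma}

\begin{proof}
We may assume $t_1\ge\dots\ge t_n$. Choose
$(t_1',\dots,t_n')=(\gamma,\dots,\gamma,t_\nu',\beta,\dots,\beta)$ with
$\beta\le t'_\nu\le\gamma$ and with the required sum. If
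$t_\nu'\in\{\beta,\gamma\}$, let $S$ consist of all indices. Otherwise put
$e_j=t_j-t_j'$. These differences add up to zero, and we need a nonempty set
$S$ with $\nu\notin S$ and $\sum_{j\in S}e_j=0$.

Because the $t_j$ are sorted,
\[
  e_j\in[t_\nu-\gamma,\,b-\gamma]\ \ (j<\nu),\qquad
  t_\nu-\gamma<e_\nu<t_\nu-\beta,\qquad
  e_j\in[-\beta,\,t_\nu-\beta]\ \ (j>\nu).
\]
Put $\lambda=\min\{t_\nu-\gamma,-\beta\}$ and
$\rho=\max\{t_\nu-\beta,b-\gamma\}$. Then all $e_j$ lie in $[\lambda,\rho]$,
and $e_\nu$ lies in the open interval $(\lambda,\rho)$. The length
$\rho-\lambda$ is one of $\gamma-\beta$, $t_\nu$, $b-t_\nu$,
$b-(\gamma-\beta)$, and so is at most $b$. Hence $(\lambda,\rho)$ contains
fewer than $n$ integers.

Add up the $e_j$ one at a time, starting with $e_\nu$. As long as the running
sum is nonzero, continue with an unused term of the opposite sign, which exists
because the total is zero. The new sum lies strictly between the old sum and
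the added term, so all running sums lie in $(\lambda,\rho)$. If we reach zero
while some terms are unused, let $S$ be the set of their indices. Otherwise we
obtain $n$ running sums. Two of them are equal, and we let $S$ be the set of
indices of the terms added in passing from the first to the second.
\end{proof}

\begin{theorem}\label{thm:edges}
For $1\le i\le k$ and $n\ge d$ we have $K_i(n)=Q_i\,K_i(n-1)$.
\end{theorem}

\begin{proof}
The inclusion ``$\supseteq$'' follows from $K_i(n)=I^n:q_i^n$ and
$q_iQ_i\subseteq I$. The assertion is symmetric in $x$ and $y$, so for the
converse we may assume $d=b$.

Let $w\in\G(I^n)$ lie between $g_i^n$ and $g_{i+1}^n$, and write
$w=f_1\cdots f_n$ with $f_j\in\G(I)$. Apply Lemma~\ref{lem:exchange} with
$t_j=\deg_yf_j$, $\beta=b_{i+1}$, and $\gamma=b_i$. For $j\in S$, let
$f_j'\in\{g_i,g_{i+1}\}$ be the monomial of $y$-degree $t_j'$. The product
$\prod_{j\in S}f_j'$ is a minimal generator of $I^{|S|}$ by
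Lemma~\ref{lem:boundary}, and it has the same $y$-degree as
$\prod_{j\in S}f_j$. By Fact~\ref{fact} it divides $\prod_{j\in S}f_j$.

Fix $j_0\in S$. It follows that $w=f'_{j_0}w'$ with $w'\in I^{n-1}$, and
\[
  (n-1)b_{i+1}\le\deg_yw'=\sum_{j\ne j_0}t_j'\le(n-1)b_i .
\]
Fact~\ref{fact}, applied to $g_i^{n-1}$, gives $\deg_xw'\ge(n-1)a_i$. Thus
$q_i^{n-1}$ divides $w'$, and $w/q_i^n\in Q_iK_i(n-1)$. These quotients
generate $K_i(n)$ by Remark~\ref{rem:segments}.
\end{proof}

\begin{definition}
An integer $D\ge0$ is \emph{admissible} if $K_i(D+\ell)=Q_i^\ell K_i(D)$ for
all $1\le i\le k$ and $\ell\ge0$.
\end{definition}

\begin{remark}\label{rem:admissible}
By Theorem~\ref{thm:edges}, every $D\ge d-1$ is admissible. If $\mu(I)=2$ or
$k=d$, then $K_i(n)=Q_i^n$, so every $D\ge0$ is admissible. This is clear for
$\mu(I)=2$. If, say, $k=b$, then all $v_i$ equal $1$, and the generators in
Lemma~\ref{lem:boundary} already occupy every $y$-degree from $0$ to $nb$.
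\end{remark}

\section{Multiplying by a regular staircase}\label{sec:regular}

In this section $Q=(x^u,y^v)$ with $u,v\ge1$, and $L=Q^mK$ for an anchored
ideal $K$ and some $m\ge0$. The ideal $Q^\ell L$ is the sum of the shifted
copies $z_jL$, where
\[
  z_j\coloneqq x^{ju}y^{(\ell-j)v}\qquad(0\le j\le\ell).
\]
Each copy agrees with the whole sum on a large region.

\begin{lemma}\label{lem:window}
Let $0\le j\le\ell$, and let $w$ be a monomial such that
\begin{enumerate}
\item $j=\ell$ or $\deg_xw<\deg_xz_j+(m+1)u$, and
\item $j=0$ or $\deg_yw<\deg_yz_j+(m+1)v$.
\end{enumerate}
Then $w\in\G(Q^\ell L)$ if and only if $w\in z_j\G(L)$.
\end{lemma}

\begin{proof}
Both conditions pass to the divisors of $w$, and $z_jL\subseteq Q^\ell L$. So
it suffices to show that $w\in Q^\ell L$ implies $w\in z_jL$. We have
$w\in x^{pu}y^{(m+\ell-p)v}K$ for some $0\le p\le m+\ell$. Condition~(1) gives
$p\le j+m$, and condition~(2) gives $p\ge j$. Hence
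$x^{pu}y^{(m+\ell-p)v}\in z_jQ^m$.
\end{proof}

\begin{theorem}\label{thm:one-edge}
Let $h\in\G(L)$ satisfy $\deg_xh<(m+1)u$ and $\deg_yh<mv$. Then
$h'\coloneqq hy^v/x^u$ belongs to $\G(L)$, and for all $\ell\ge0$,
\[
  Q^\ell L=\Apart\odot\Hpart^{\odot\ell}\odot\Bpart ,
\]
where $\Apart$ is the segment of $L$ from its first generator to $h$,
$\Hpart=L[h',h]$, and $\Bpart$ is the segment from $h$ to the last generator.
\end{theorem}

\begin{proof}
For $\ell=1$, Lemma~\ref{lem:window} applies to $w=y^vh$ with both $j=0$ and
$j=1$. The first case gives $y^vh\in\G(QL)$, and the second then gives
$y^vh\in x^u\G(L)$. Thus $h'\in\G(L)$.

Now let $\ell$ be arbitrary. The lemma with index $j$ applies to all divisors
of $z_jy^vh=\lcm(z_jh',z_jh)$. Hence $z_0h,\dots,z_\ell h$ are minimal
generators of $Q^\ell L$, and for $j\ge1$ the segment from $z_{j-1}h=z_jh'$ to
$z_jh$ is $\Hpart$. With $j=0$ the lemma applies whenever
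$\deg_xw\le\deg_xh$, so the segment before $z_0h$ is $\Apart$. With $j=\ell$
it applies whenever $\deg_yw\le\deg_yh$, so the segment after $z_\ell h$ is
$\Bpart$.
\end{proof}

\section{Minimal generators of large powers}\label{sec:powers}

\begin{theorem}\label{thm:main}
Let $D$ be admissible, for instance $D=d-1$, and let $s\ge2D+1$. For
$1\le i\le k$ choose any $h_i\in\G(I^s)$ with
\begin{equation}\label{eq:range}
  sb_{i+1}+Dv_i\le\deg_yh_i<sb_i-Dv_i ,
\end{equation}
for instance $h_i=g_i^Dg_{i+1}^{s-D}$. Put $h_0=g_1^s$, $h_{k+1}=g_{k+1}^s$, and
\begin{equation}\label{eq:components}
  \Cpart_i=I^s:\gcd(h_i,h_{i+1})\quad(0\le i\le k),\qquad
  \Hpart_i=I^s:\frac{h_i}{x^{u_i}}\quad(1\le i\le k).
\end{equation}
Then for all $\ell\ge0$,
\[
  I^{s+\ell}=\Cpart_0\odot\bigodot_{i=1}^k
  \bigl(\Hpart_i^{\odot\ell}\odot\Cpart_i\bigr).
\]
\end{theorem}

\begin{proof}
Fix $i$, and put $m=s-D$, $L=K_i(s)=Q_i^mK_i(D)$, and $h=h_i/q_i^s\in\G(L)$.
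Condition~\eqref{eq:range} says that $Dv_i\le\deg_yh<mv_i$. Since
$x^{mu_i}y^{Dv_i}\in L$, Fact~\ref{fact} gives $\deg_xh\le mu_i$. So
Theorem~\ref{thm:one-edge} applies. As $\gcd(h',h)=h/x^{u_i}$, it yields
\[
  K_i(s+\ell)=Q_i^\ell L
  =I^s[g_i^s,h_i]\odot\Hpart_i^{\odot\ell}\odot I^s[h_i,g_{i+1}^s].
\]
Insert this into~\eqref{eq:cut}. The two outermost segments are $\Cpart_0$ and
$\Cpart_k$, and
$I^s[h_i,g_{i+1}^s]\odot I^s[g_{i+1}^s,h_{i+1}]=\Cpart_i$ for $1\le i<k$.
\end{proof}

The theorem of Rath and Rissner is one particular choice of $D$, $s$, and the
$h_i$.

\begin{corollary}[{\cite[Theorem~5.4]{RR}}]\label{cor:RR}
Let $\delta_P=\max_i\min\{u_i,v_i\}-1$. Let $d_P=d-2$ if $|P|>2$, and $d_P=0$
if $|P|=2$. Suppose that
\[
  D\ge D_P\coloneqq(\mu(I)-|P|)\,\delta_P+|P|\,d_P
  \qquad\text{and}\qquad
  r\coloneqq s-D-1\ge\Bigl\lceil D\max_i\frac{b}{v_i}\Bigr\rceil .
\]
For $1\le i\le k$, let $h_i$ be the element of $\G(I^s)$ of least $y$-degree
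subject to $\deg_yh_i\ge c_i\coloneqq rv_i+(r+1)b_{i+1}$. Then the ideals
\eqref{eq:components}, the $(s,y)$-stable components of $I$, satisfy
\eqref{eq:main} for all $\ell\ge0$.
\end{corollary}

\begin{proof}
If $k=1$, then $D_P=(\mu(I)-2)(d-1)$. If $k\ge2$, then $d\ge k$ and
$D_P\ge3(d-2)$. So $D_P\ge d-1$ unless $\mu(I)=2$ or $k=d=2$. In all cases $D$
is admissible by Remark~\ref{rem:admissible}.

From $rv_i\ge Db$ we get $r\ge D$, that is, $s\ge2D+1$. Moreover,
\[
  c_i\ge sb_{i+1}+D(b-b_{i+1})\ge sb_{i+1}+Dv_i
  \qquad\text{and}\qquad
  c_i+v_i=(s-D)b_i\le sb_i-Dv_i .
\]
The $y$-degrees of the generators $g_i^pg_{i+1}^{s-p}$ run from $sb_{i+1}$ to
$sb_i$ in steps of $v_i$, so one of them lies in $[c_i,c_i+v_i)$. Hence so does
$\deg_yh_i$, and \eqref{eq:range} holds.
\end{proof}

Interchanging the variables gives the version for $(s,x)$-stable components.

\begin{remark}
The formulas~\eqref{eq:components} are the description of the stable components
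given in \cite[Remark~4.18]{RR}. They are first defined there through the
ideals $S_i=(g_i,g_{i+1})^{r+1}I^D$, see
\cite[Definition~4.11, Theorem~4.16]{RR}. So as not to rely on that remark, we
check that the two descriptions agree.

Since $D$ is admissible, $q_i^sK_i(s)\subseteq S_i\subseteq I^s$. Hence $S_i$
and $I^s$ have the same minimal generators of $y$-degree in $[sb_{i+1},sb_i]$,
and in particular they determine the same $h_i$. With the shifts undone, the
original definitions read as follows.
\begin{enumerate}
\item $(h_i/x^{u_i})\Hpart_i$ is generated by $h_i'=h_iy^{v_i}/x^{u_i}$ and the
  elements of $\G(S_i)$ of $y$-degree in $[c_i,c_i+v_i)$.
\item $\gcd(h_i,h_{i+1})\Cpart_i$ is generated by the elements of $\G(S_i)$
  from $h_i$ on and those of $\G(S_{i+1})$ up to $h_{i+1}$, where $S_0$ and
  $S_{k+1}$ are omitted.
\end{enumerate}
For (1), we must exclude $f\in\G(I^s)$ with $c_i+v_i\le\deg_yf<\deg_yh_i'$.
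Such an $f$ has $\deg_xf<\deg_xh_i$. So, in the setting of the proof of
Theorem~\ref{thm:main}, Lemma~\ref{lem:window} applies to $x^{u_i}f/q_i^s$ with
$\ell=1$ and both values of $j$. It gives $fx^{u_i}/y^{v_i}\in\G(I^s)$, which
contradicts the choice of $h_i$.

The monomials in (2) lie in $I^s$ and include all its generators between $h_i$
and $h_{i+1}$. It remains to see that they are divisible by
$\gcd(h_i,h_{i+1})$. Those from $S_i$ have $x$-degree at least $\deg_xh_i$ and
$y$-degree at least $(r+1)b_{i+1}\ge\deg_yh_{i+1}$. Those from $S_{i+1}$ have
$y$-degree at least $\deg_yh_{i+1}$ and $x$-degree at least
$(r+1)a_{i+1}\ge\deg_xh_i$. For $i\ge1$ the last inequality is
Fact~\ref{fact}, because $g_1^Dg_{i+1}^{r+1}\in I^s$ has $y$-degree at most
$c_i$.
\end{remark}

\begin{corollary}\label{cor:mu}
Let $s\ge2d-1$, or let $s$ be as in Corollary~\ref{cor:RR}. Then for all
$\ell\ge0$,
\[
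  \mu(I^{s+\ell})=\mu(I^s)+\ell\bigl(\mu(I^{s+1})-\mu(I^s)\bigr).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:main} and Remark~\ref{rem:segments},
$\mu(I^{s+\ell})=\mu(I^s)+\ell\sum_i(\mu(\Hpart_i)-1)$.
\end{proof}

\begin{example}
For $I=(y^{10},xy^9,x^2y^5,x^4y^4,x^5y^3,x^6y^2,x^{12}y,x^{15})$ and
$P=\{y^{10},x^2y^5,x^6y^2,x^{15}\}$, the threshold in
\cite[Example~5.21]{RR} is $s=241$. Here $d=10$, so Theorem~\ref{thm:main}
applies with $D=9$, $s=19$, and
\[
  h_1=x^{20}y^{140},\qquad h_2=x^{78}y^{65},\qquad h_3=x^{204}y^{18}.
\]
\end{example}

\begin{example}
Let $I=(y^d,xy^{d-1},x^d)$ with $d\ge4$. For $n\le d-1$, the products of $n$
generators have the same total degree and pairwise different $x$-degrees, so
$\mu(I^n)=\binom{n+2}{2}$. Thus \eqref{eq:main} fails for $s\le d-3$, and the
bound $2d-1$ is optimal up to a factor of about two.
\end{example}

\end{document}
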